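\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sorb}{\mathcal S}
\newcommand{\Sres}{\overline S}
\newcommand{\bm}{\mathbf m}
\newcommand{\bw}{\mathbf w}
\newcommand{\ff}{\mathsf f}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
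\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Spec}{Spec}

\title[GV invariants and rational curves on singular $K3$ surfaces]
{Gopakumar-Vafa Invariants and Rational Curves on Singular $K3$ Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a $K3$ surface with $ADE$ singularities. In type $A$, Bryan
and Pietromonaco found that the genus zero Gopakumar-Vafa invariant of
the associated orbifold, in a Cartier class of square $2h-2$, equals
$e(\Hilb^h(S))$, and they asked for a geometric proof. We give one, and
we show that the formula counts curves without multiplicities. If $S$ is
general, with singularities $A_{N_j}$ such that $\sum(N_j+1)\leq18$ and
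with class group generated by the polarization, then the primitive class
contains exactly $e(\Hilb^h(S))$ rational curves. The graded invariants
count those with prescribed branches at the singular points, and near an
elliptic $K3$ surface the curves are labelled by monomial ideals. For all
$ADE$ singularities we identify the graded invariants with Euler
characteristics of strata in moduli spaces on $S$ itself: in genus zero
for every class, and in every genus for irreducible classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ordinary Yau-Zaslow formula}

We work over $\CC$ and write $e(-)$ for the topological Euler
characteristic. A divisor class is \emph{irreducible} if every effective
divisor in it is reduced and irreducible. We use the series
\[
\Delta(q)=q\prod_{k\geq1}(1-q^k)^{24},\qquad
\phi_{10,1}(q,y)=q\,\frac{(1-y)^2}{y}
\prod_{k\geq1}(1-q^k)^{20}(1-yq^k)^2(1-y^{-1}q^k)^2 .
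\]

Let $Y$ be a smooth projective $K3$ surface and let $\gamma$ be an
effective irreducible class of square $2h-2$. The Yau-Zaslow formula
\cite{YZ}, as proved by Beauville \cite{Beauville}, reads
\[
\sum_{C\in|\gamma|\text{ rational}}e(\overline JC)
=e(\Hilb^h(Y))=\Coef_{q^{h-1}}\frac1{\Delta(q)},
\]
where $\overline JC$ is the compactified Jacobian. It becomes a true count
through a theorem of Chen \cite{Chen}: for general $(Y,\gamma)$ all the
rational curves in $|\gamma|$ are nodal, so each has weight one.

In higher genus the Gopakumar-Vafa (GV) invariants are read off from the
spaces $P_n(Y,\gamma)$ of stable pairs $\OO_Y\to F$, where $F$ is pure of
dimension one with class $\gamma$ and $\chi(F)=n$.

\begin{theorem}[{Kawai-Yoshioka \cite{KY}; see \cite[Appendix C]{PT}}]\label{thm:KY}
If $\gamma$ is an effective irreducible class on a smooth projective $K3$
surface $Y$, then
\[
\sum_n e(P_n(Y,\gamma))\,y^n=\Coef_{q^{\gamma^2/2}}\frac1{\phi_{10,1}(q,y)} .
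\]
\end{theorem}

\subsection{Gopakumar-Vafa Invariants for Singular $K3$ Surfaces}

From now on $S$ is a projective surface with $ADE$ singularities whose
minimal resolution $\pi:\Sres\to S$ is a $K3$ surface. Let $p:\Sorb\to S$
be the associated orbifold and let $C_1,\dots,C_r$ be the exceptional
curves. Let $\Lambda$ be the corresponding positive definite root lattice,
with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl group
$W$. We identify $\alpha_i$ with $[C_i]$, so that
$v\cdot v'=-\langle v,v'\rangle$ and $\Cl(S)=\Pic(\Sres)/\Lambda$.

The letter $\beta$ always denotes a class in $\Cl(S)$ of positive degree
with respect to some ample divisor. It also denotes the pullback of this
class to $\Pic(\Sres)\otimes\QQ$, which is orthogonal to $\Lambda$. The
integral classes above $\beta$ are the $\beta+v$ with $v$ in a coset
$\Lambda_\beta$ of $\Lambda$ in the weight lattice $\Lambda^\vee$. If
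$\beta$ is Cartier then $\Lambda_\beta=\Lambda$. Put
\[
\Theta_\beta(q,\bw)=\sum_{v\in\Lambda_\beta}q^{\langle v,v\rangle/2}\,\bw^v .
\]
The coefficients of $\Theta_\beta$ lie in
$\ZZ[\Lambda^\vee]^W=\ZZ[\Phi_1,\dots,\Phi_r]$. In type $A$ the generator
$\Phi_i$ is the orbit sum of $\omega_i$; the general definition is in
\S\ref{sec:roots}. For $\bm\in\ZZ_{\geq0}^r$ we write
$\Phi^{\bm}=\prod_i\Phi_i^{m_i}$.

\begin{definition}\label{def:GV}
The \emph{$\bm$-graded GV invariants} of $S$ are the integers
$n_g(\beta;\bm)$ given by
\begin{equation}\label{eq:GV}
\sum_{g\geq0}\sum_{\bm}n_g(\beta;\bm)\,\psi_y^{g-1}\,\Phi^{\bm}
=-\Coef_{q^{\beta^2/2}}\frac{\Theta_\beta(q,\bw)}{\phi_{10,1}(q,-y)},
\qquad \psi_y=\frac{(1+y)^2}{y}.
\end{equation}
The \emph{total} invariants are $n_g(\beta)=\sum_{\bm}n_g(\beta;\bm)$.
\end{definition}

In genus zero this says
\begin{equation}\label{eq:GV0}
\sum_{\bm}n_0(\beta;\bm)\,\Phi^{\bm}
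=\Coef_{q^{\beta^2/2}}\frac{\Theta_\beta(q,\bw)}{\Delta(q)} .
\end{equation}

These invariants come from work of Bryan and Pietromonaco \cite{BP}, who
define them through the stable pairs theory of the Calabi-Yau orbifold
$\Sorb\times\CC$. They prove \eqref{eq:GV} when $S$ has one $A_N$ point and
$\Cl(S)=\Pic(S)$ \cite[Theorem 3]{BP}. By comparing it with a formula of
Gyenge, N\'emethi and Szendr\H oi \cite{GNS}, they obtain the
\emph{orbifold Yau-Zaslow formula}
\begin{equation}\label{eq:YZ}
n_0(\beta)=e(\Hilb^h(S)),\qquad \beta^2=2h-2,
\end{equation}
and they ask for a direct geometric proof \cite[\S1.4]{BP}.

The left side of \eqref{eq:YZ} is a virtual count on an orbifold, while the
right side belongs to the singular surface. We will see that the left side
belongs to the singular surface as well, and that the theorems of Beauville,
Chen and Kawai-Yoshioka all have counterparts there.

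\subsection{Rational Curves}

A reduced curve $C\subset S$ \emph{has smooth branches} if its normalization
is unramified over $S$. Suppose that the singularities of $S$ are of type
$A$, and let $i\mapsto i^*$ be the involution reversing each chain of
exceptional curves. The strict transform of a smooth branch through a
singular point meets exactly one exceptional curve, transversally. We say
that $C$ has \emph{type $\bm$} if, for each $i$, exactly $m_i$ of its
branches meet $C_{i^*}$.

We call $S$ \emph{general} if its period avoids a suitable nowhere dense
closed analytic subset of the period domain of $K3$ surfaces polarized by
the lattice $\Pic(\Sres)$. Our main result is the following.

\begin{introtheorem}\label{thm:main}
Let $S$ be a general $K3$ surface with singularities
$A_{N_1},\dots,A_{N_k}$, where $\sum_j(N_j+1)\leq18$, and with
$\Cl(S)=\ZZ\beta$. Then every rational curve in $|\beta|$ has smooth
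branches, and
\[
n_0(\beta;\bm)=\#\{\text{rational curves in $|\beta|$ of type $\bm$}\}.
\]
If $\beta$ is Cartier of square $2h-2$, then $|\beta|$ contains exactly
$e(\Hilb^h(S))$ rational curves.
\end{introtheorem}

\begin{example}
Let $S$ be a general quartic surface with one node. Here
$\Phi=w^{1/2}+w^{-1/2}$, and the right side of \eqref{eq:GV0} is
\[
3200+324(w+w^{-1})=2552+324\,\Phi^2 .
\]
Thus $2552$ rational plane sections miss the node and $324$ pass through it
with two branches. Projection from the node takes the latter to the $324$
bitangents of a plane sextic. The total is $2876=e(\Hilb^3(S))$.
\end{example}

The proof also matches the curves with points of a Hilbert scheme. Let
$S_0\to\PP^1$ be a $K3$ surface in Weierstrass form, with a unique section
$\sigma$ and fibre class $\ff$, all of whose singular fibres are nodal. At
the node of each singular fibre, identify the completed local ring of $S_0$
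with $\CC[[x,y]]^{\mu_n}$. Here $n=1$ if $S_0$ is smooth at the node. A
finite subscheme of $S_0$ is \emph{monomial} if it is supported at these
nodes and is defined there by monomials.

\begin{introtheorem}\label{thm:monomial}
Let $\beta=\sigma+h\ff$ with $h\geq2$. Let $(S,\beta)$ be a sufficiently
small deformation of $(S_0,\beta)$ which preserves the singularities and has
$\Cl(S)=\ZZ\beta$. Then the construction of \S\ref{sec:monomial} is a
bijection
\[
\{\text{rational curves in $|\beta|$ on $S$}\}\longrightarrow
\{\text{monomial subschemes of $S_0$ of length $h$}\}.
\]
\end{introtheorem}

Both theorems rest on a topological argument. Near an elliptic $K3$ surface,
the curves in question are confined to a neighbourhood of the section and
the singular fibres. Being rational, they lift to the universal cover of
this neighbourhood. There the intersection form forces each lift to be an
embedded $(-2)$-curve which meets every lifted exceptional chain at most
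once.

\begin{remark}
Smoothness of the branches is what gives each curve weight one. We do not
prove that the curves are nodal on the smooth locus of $S$. We also make no
enumerative claim for singularities of types $D$ and $E$, or for imprimitive
classes. As far as we know, the latter case is open even for smooth $K3$
surfaces.
\end{remark}

\subsection{GV Invariants via Sheaves on the Singular Surface}

The remaining results hold for all $ADE$ singularities and need no
generality assumption. Let $F$ be a coherent sheaf on $S$ with no
zero-dimensional subsheaf. At each singular point, a first syzygy of the
completed stalk of $F$ is a maximal Cohen-Macaulay module. The non-free
indecomposable such modules $E_1,\dots,E_r$ are indexed by the exceptional
curves \cite{AV}.

\begin{definition}
The \emph{type} of $F$ is the vector $\bm$ in which $m_i$ is the
multiplicity of $E_i$ as a summand of the syzygy. If $X$ is a moduli space
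of such sheaves, then $X^{\bm}\subset X$ denotes the locus of sheaves of
type $\bm$.
\end{definition}

By Schanuel's lemma the type does not depend on the chosen syzygy. It
records the class of $F$ in the singularity categories of the singular
points. The type of a stable pair $\OO_S\to F$ is that of $F$, and the type
of a finite subscheme is that of its ideal sheaf.

Following Katz \cite{Katz}, let $M_\beta(S)$ be the moduli space of stable
one-dimensional sheaves on $S$ of class $\beta$ with $\chi=1$. Stability
here means that every proper subsheaf has $\chi\leq0$.

\begin{introtheorem}\label{thm:sheaves}
Let $S$ be any $K3$ surface with $ADE$ singularities.
\begin{enumerate}
\item[(i)] For every $\beta$, we have $n_0(\beta;\bm)=e(M_\beta(S)^{\bm})$.
\item[(ii)] For every Cartier class $\beta$ of square $2h-2$, we have
$n_0(\beta;\bm)=e(\Hilb^h(S)^{\bm})$.
\item[(iii)] For every irreducible $\beta$, we have
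\[
\sum_{g\geq0}n_g(\beta;\bm)\,\psi_y^{g-1}
=\sum_{n\in\ZZ}(-1)^{n-1}e(P_n(S,\beta)^{\bm})\,y^n .
\]
\end{enumerate}
\end{introtheorem}

Summing (ii) over $\bm$ gives \eqref{eq:YZ} for all $ADE$ singularities and
all Cartier classes, primitive or not. The specialization $\Phi_i\mapsto1$,
which defines the total invariants, simply forgets the stratification. By
(ii), it takes $\Theta_\beta/\Delta$ to $\sum_de(\Hilb^d(S))q^{d-1}$ when
$\beta$ is Cartier. Part (iii) then gives the Kawai-Yoshioka formula for
singular surfaces.

\begin{corollary}
If $\beta$ is an irreducible Cartier class of square $2h-2$, then
\[
\sum_ne(P_n(S,\beta))\,y^n=
\Coef_{q^h}\Big(\frac{\Delta(q)}{\phi_{10,1}(q,y)}
\sum_{d\geq0}e(\Hilb^d(S))\,q^d\Big).
\]
\end{corollary}

For such classes, Proposition~\ref{prop:direct} also proves
$e(M_\beta(S))=e(\Hilb^h(S))$ by an incidence correspondence, without
computing either side.

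\subsection{Earlier Work}

The elliptic degeneration was introduced by Bryan and Leung \cite{BL}. They
lifted stable maps to the universal cover of a nodal fibre in order to
compute virtual contributions on the elliptic surface itself, and the
sequences in Lemma~\ref{lem:lattice} are their $1$-admissible sequences.
Chen \cite{Chen} used the same degeneration, together with a stable
reduction analysis. We use the cover on the nearby surfaces, where it
controls the actual curves. Chen, Gounelas and Liedtke \cite{CGL} proved the
existence of nodal rational curves on many lattice polarized $K3$ surfaces,
whereas Theorem~\ref{thm:main} concerns all the rational curves in a class.

The Euler characteristics of $\Hilb^n(\CC^2/\Gamma)$ are computed in
\cite{Toda,GNS,Nak21}, and the Young diagrams of \S\ref{sec:monomial} are
the $0$-generated diagrams of \cite{GNS}. Nakajima \cite{Nak21} stratified
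these Hilbert schemes so that the orbifold Hilbert scheme fibres over each
stratum in Lagrangian quiver varieties. Theorem~\ref{thm:sheaves}(ii) is a
global reading of his computation, and Lemma~\ref{lem:lifts} extends his
description of the fibres from ideals to other sheaves. Yoshioka
\cite{YoshLie} related moduli of one-dimensional sheaves on the resolution
to Lie algebras of $(-2)$-curves. Perverse coherent sheaves are applied to
moduli spaces on singular symplectic surfaces in \cite{PSS}.

The main notation is collected below.

\begin{center}
\small
\begin{tabular}{lll}
\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Location}\\
\hline
$S$, $\Sres$, $\Sorb$&singular surface, resolution, orbifold&\S1.2\\
$\Lambda$, $\Lambda_\beta$, $\Theta_\beta$&root lattice, coset, theta series&\S1.2\\
$n_g(\beta;\bm)$&graded GV invariants&Def.~\ref{def:GV}\\
$E_i$, $X^{\bm}$&Cohen-Macaulay modules, strata by type&\S1.4\\
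$T_i$, $I_i$, $\Phi_i$&simples, injective hulls, their characters&\S\ref{sec:roots}\\
$v(\FF)$&weight of a sheaf on $\Sorb$&\S\ref{sec:lifts}\\
$\wt U$, $\wt\sigma$, $D_a$&universal cover and its curves&\S\ref{sec:cover}\\
\hline
\end{tabular}
\end{center}

\section{Gopakumar-Vafa Invariants Through Sheaves on the Singular Surface}

We first determine all the ways of lifting a sheaf from $S$ to $\Sorb$. We
then apply the answer to ideal sheaves, stable sheaves and stable pairs.

\subsection{Root Systems and Preprojective Algebras}\label{sec:roots}

Formally near a singular point $s$, the orbifold is $[\CC^2/\Gamma]$ with
$\Gamma\subset\mathrm{SL}_2(\CC)$. The modules $E_i$ at $s$ are
$p_*(\OO\otimes R_i)$, where the $R_i$ are the non-trivial irreducible
representations of $\Gamma$. They are labelled so that the vector bundle
$\pi^*E_i/\text{torsion}$ has degree $\delta_{ij}$ on $C_j$ \cite{AV}. Let
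$T_i=\OO_s\otimes R_i$ be the corresponding skyscraper sheaf on $\Sorb$. By
the McKay correspondence,
\[
\chi(T_i,T_j)=\langle\alpha_i,\alpha_j\rangle .
\]

The functor $p_*$ is exact. The coherent sheaves which it annihilates form
the category of finite-dimensional modules over the preprojective algebra
$\Pi$ of the Dynkin diagram of $\Lambda$ \cite{CBH}. This algebra is
finite-dimensional, and its simple modules are the $T_i$.

Let $I_i$ be the injective hull of $T_i$ as a $\Pi$-module. For a
$\Pi$-module $K$ and $u=\sum u_i\alpha_i$, let $\Gr_u(K)$ be the projective
variety of submodules with dimension vector $(u_i)$. We set
\[
\Phi_i=\sum_ue(\Gr_u(I_i))\,\bw^{\omega_i-u}.
\]

\begin{theorem}[{\cite{ST,Nak01}}]
The varieties $\Gr_u(I_i)$ are homeomorphic to Nakajima's Lagrangian quiver
varieties with framing $\omega_i$. The polynomial $\Phi_i$ is the character
of the $i$-th fundamental module of the quantum loop algebra. In particular,
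it is $W$-invariant.
\end{theorem}

The highest term of $\Phi_i$ is $\bw^{\omega_i}$, so the monomials
$\Phi^{\bm}$ form a $\ZZ$-basis of $\ZZ[\Lambda^\vee]^W$. In type $A$ no
dominant weight lies strictly below $\omega_i$. Hence $\Phi_i$ is the orbit
sum of $\omega_i$, as in \cite{BP}.

Let $I^{\bm}=\bigoplus_iI_i^{\oplus m_i}$ and $\omega_{\bm}=\sum_im_i\omega_i$.
The torus which scales the summands of $I^{\bm}$ acts on $\Gr_u(I^{\bm})$.
Its fixed points are the direct sums of submodules of the summands.
Therefore
\begin{equation}\label{eq:mult}
\sum_ue(\Gr_u(I^{\bm}))\,\bw^{\omega_{\bm}-u}=\Phi^{\bm}.
\end{equation}

\subsection{Lifting Sheaves to the Orbifold}\label{sec:lifts}

Let $F$ be a coherent sheaf on $S$ with no zero-dimensional subsheaf. A
\emph{lift} of $F$ is a coherent sheaf $\FF$ on $\Sorb$ with no
zero-dimensional subsheaf, together with an isomorphism $p_*\FF\cong F$. The
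\emph{weight} of a sheaf $\FF$ on $\Sorb$ is
\[
v(\FF)=-\sum_i\chi(\FF,T_i)\,\omega_i\in\Lambda^\vee .
\]
The weight is additive in exact sequences, and $v(T_i)=-\alpha_i$.

\begin{lemma}\label{lem:lifts}
Suppose that $F$ has type $\bm$. Then $F$ has lifts $\FF^-\subset\FF^+$ with
\[
\FF^+/\FF^-\cong I^{\bm},\qquad v(\FF^-)=\omega_{\bm},
\]
and the isomorphism classes of lifts of $F$ correspond bijectively to the
sheaves between $\FF^-$ and $\FF^+$.
\end{lemma}

\begin{proof}
Let $j:S^\circ\to\Sorb$ be the inclusion of the smooth locus of $S$, and let
$J=j_*(F|_{S^\circ})$. This quasi-coherent sheaf satisfies
\begin{equation}\label{eq:J}
\Hom(T_i,J)=\Ext^1(T_i,J)=0 .
\end{equation}
We have $F\subset p_*J$, and every lift embeds canonically in $J$. So lifts
are the same as coherent subsheaves of $J$ whose pushforward is $F$.

The image $\FF^-$ of $p^*F\to J$ is the smallest lift. Let
$K=\FF^+/\FF^-$ be the largest subsheaf of $J/\FF^-$ annihilated by $p_*$.
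It is a $\Pi$-module, and lifts correspond to its finite-dimensional
submodules.

We compute the groups $\Ext^k(\FF^-,T_i)$. First,
\[
\Hom(\FF^-,T_i)\subset\Hom(p^*F,T_i)=\Hom(F,p_*T_i)=0 .
\]
Next, complete at the support of $T_i$ and choose a surjection
$\OO_S^{\oplus a}\to F$. It induces an exact sequence
\[
0\to\mathcal V\to\OO_{\Sorb}^{\oplus a}\to\FF^-\to0 .
\]
Since $\FF^-$ has positive depth, $\mathcal V$ is locally free. Since
$p_*\mathcal V$ is a syzygy of $F$, the summand $\OO\otimes R_i$ occurs
$m_i$ times in $\mathcal V$. Hence
\[
\Ext^1(\FF^-,T_i)=\Hom(\mathcal V,T_i)=\CC^{m_i},\qquad
\Ext^2(\FF^-,T_i)=0 .
\]
This proves $v(\FF^-)=\omega_{\bm}$.

By \eqref{eq:J} and Serre duality,
\[
\Hom(T_i,K)=\Hom(T_i,J/\FF^-)=\Ext^1(T_i,\FF^-)=\CC^{m_i}.
\]
Thus $K$ has socle $\bigoplus T_i^{\oplus m_i}$. It embeds in $I^{\bm}$, and
so it is finite-dimensional.

It remains to see that $K$ is injective. The maximality of $K$ gives
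$\Hom(T_i,J/\FF^+)=0$, so $\Ext^1(T_i,\FF^+)=0$ by \eqref{eq:J}. Also
$\Ext^2(T_i,\FF^-)=\Hom(\FF^-,T_i)^*=0$. The exact sequence
\[
\Ext^1(T_i,\FF^+)\to\Ext^1(T_i,K)\to\Ext^2(T_i,\FF^-)
\]
now shows that $\Ext^1(T_i,K)=0$ for every $i$.
\end{proof}

The proof shows that $m_i=\dim\Ext^1(\FF^-,T_i)$, where $\FF^-$ is the
quotient of $p^*F$ by its largest zero-dimensional subsheaf. By generic
flatness, the type is therefore a constructible function in families.

\begin{corollary}\label{cor:strata}
Let $X$ be a moduli space of finite type of sheaves on $S$ with no
zero-dimensional subsheaves, possibly with extra data. For each $v$, let
$X_v\to X$ be a morphism of finite type whose fibre over $F$ parametrizes
the lifts of $F$ of weight $v$. Then
\[
\sum_ve(X_v)\,\bw^v=\sum_{\bm}e(X^{\bm})\,\Phi^{\bm}.
\]
\end{corollary}

\begin{proof}
For $F\in X^{\bm}$, the universal submodule gives a bijective morphism from
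$\Gr_u(I^{\bm})$ to the fibre of $X_{\omega_{\bm}-u}$ over $F$. Integrate
over $X$ and use \eqref{eq:mult}.
\end{proof}

\subsection{Hilbert Schemes of Points}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}(ii)]
Since $j_*\OO_{S^\circ}=\OO_{\Sorb}$, the lifts of the ideal of a finite
subscheme of $S$ are ideals of finite substacks $\mathcal Z\subset\Sorb$.
Write
\[
[\OO_{\mathcal Z}]=d\,[\OO_{\mathrm{pt}}]+\sum_iv_i[T_i],
\]
where $\mathrm{pt}$ is a non-stacky point. The ideal of $\mathcal Z$ has
weight $v=\sum v_i\alpha_i$, and its pushforward has colength $d$. Let
$\Hilb^{d,v}(\Sorb)$ be the Hilbert scheme of such substacks.

For $[\CC^2/\Gamma]$, with root lattice $\Lambda_\Gamma$ of rank $N$, the
generating series of Euler characteristics is
\[
\prod_{k\geq1}(1-q^k)^{-N-1}\sum_{v\in\Lambda_\Gamma}q^{\langle v,v\rangle/2}\bw^v;
\]
see \cite[Introduction and \S1]{Nak21}. The locus $S^\circ$ contributes the
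factor $\prod_k(1-q^k)^{-e(S^\circ)}$, and $e(S^\circ)+\sum(N+1)=24$.
Multiplying the factors gives
\[
\sum_{d,v}e(\Hilb^{d,v}(\Sorb))\,q^{d-1}\bw^v
=\frac1{\Delta(q)}\sum_{v\in\Lambda}q^{\langle v,v\rangle/2}\bw^v .
\]
Apply Corollary~\ref{cor:strata} to $\Hilb^{h,v}(\Sorb)\to\Hilb^h(S)$, and
compare the coefficients of $\Phi^{\bm}$ with those in \eqref{eq:GV0}.
\end{proof}

\subsection{Stable Sheaves and the Derived McKay Correspondence}

Call a sheaf $G$ on $\Sres$ \emph{$\pi$-generated} if $\pi^*\pi_*G\to G$ is
surjective. Any quotient of a sheaf pulled back from $S$ is $\pi$-generated,
and $\pi$-generated sheaves have $R^1\pi_*=0$.

Let $\Per\subset D^b(\Sres)$ consist of the complexes $G$ with cohomology in
degrees $-1$ and $0$ such that $\pi_*H^{-1}(G)=0$ and $H^0(G)$ is
$\pi$-generated. We use the McKay correspondence in the following form.

\begin{theorem}[{\cite{KV}, \cite[Theorems A and B, \S3]{VdB}}]
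There is a Fourier-Mukai equivalence $\FM:D^b(\Sres)\to D^b(\Sorb)$ which is
the identity over $S^\circ$ and maps $\Per$ onto $\Coh(\Sorb)$. It satisfies
\[
p_*\circ\FM=R\pi_*,\qquad \FM(\OO_{C_i}(-1)[1])=T_i .
\]
\end{theorem}

If $G$ is a one-dimensional sheaf with $c_1(G)=\beta+v$, then
\[
\chi(\FM(G),T_i)=c_1(G)\cdot C_i=-\langle v,\alpha_i\rangle .
\]
So $\FM(G)$ has weight $v$.

If $\FF\in\Coh(\Sorb)$ has no zero-dimensional subsheaf, then
$G=\FM^{-1}(\FF)$ is a $\pi$-generated sheaf. Indeed, $H^{-1}(G)[1]$ is a
subobject of $G$ in $\Per$ which is supported over the singular points, so
it vanishes.

\begin{lemma}\label{lem:katz}
The functor $\FM$ identifies the sheaves in $M_{\beta+v}(\Sres)$ with the
lifts of weight $v$ of the sheaves in $M_\beta(S)$.
\end{lemma}

\begin{proof}
Let $G\in M_{\beta+v}(\Sres)$. The image $G'$ of $\pi^*\pi_*G\to G$ has
\[
\chi(G')=\chi(\pi_*G)\geq\chi(G)=1 .
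\]
By stability $G'=G$. Hence $\FF=\FM(G)$ is a sheaf, and $F=p_*\FF=\pi_*G$
has $\chi(F)=1$.

Suppose that $\FF$ has a non-zero zero-dimensional subsheaf. This gives a
non-zero map $A\to G$ with $A\in\Per$ supported over finitely many points of
$S$. The map factors through $H^0(A)$. Its image is a non-zero
$\pi$-generated sheaf supported over finitely many points, so it is a proper
subsheaf of $G$ with $\chi\geq1$. This contradicts stability, and therefore
$\FF$ is a lift of $F$.

Let $F'\subsetneq F$, and let $G'$ now be the image of $\pi^*F'\to G$. Then
$F'$ has finite colength in $\pi_*G'$. If $G'\neq G$, we get
$\chi(F')\leq\chi(G')\leq0$. If $G'=G$, then $F'$ has positive finite
colength in $F$, and again $\chi(F')\leq0$. So $F$ is stable.

Conversely, let $\FF$ be a lift of $F\in M_\beta(S)$. Then
$G=\FM^{-1}(\FF)$ is a $\pi$-generated sheaf with $\pi_*G=F$. A proper
subsheaf $G'\subset G$ therefore has $\pi_*G'\neq F$, and so
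$\chi(G')\leq\chi(\pi_*G')\leq0$.
\end{proof}

\begin{theorem}[{Mukai \cite{Mukai}, Yoshioka \cite[Theorem 8.1]{Yosh01}, \cite[Corollary 3.5]{Yosh09}}]\label{thm:yosh}
Let $\gamma$ be a non-zero effective class on a smooth projective $K3$
surface $Y$. Then $M_\gamma(Y)$ is empty if $\gamma^2<-2$. Otherwise it is a
smooth projective variety deformation equivalent to
$\Hilb^{\gamma^2/2+1}(Y)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}(i)]
The sheaves in $M_{\beta+v}(\Sres)$ have $R^1\pi_*=0$, so $\pi_*$ defines a
morphism $M_{\beta+v}(\Sres)\to M_\beta(S)$. A stable sheaf has only scalar
automorphisms. By Lemma~\ref{lem:katz}, the fibres of this morphism
therefore parametrize lifts, and Corollary~\ref{cor:strata} gives
\[
\sum_{\bm}e(M_\beta(S)^{\bm})\,\Phi^{\bm}
=\sum_{v\in\Lambda_\beta}e(M_{\beta+v}(\Sres))\,\bw^v .
\]
The class $\beta+v$ has positive degree on a nef divisor, so it is effective
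whenever its square is at least $-2$. By Theorem~\ref{thm:yosh},
$e(M_{\beta+v}(\Sres))$ is the coefficient of
$q^{(\beta^2-\langle v,v\rangle)/2}$ in $1/\Delta$. The sum is thus the right
side of \eqref{eq:GV0}.
\end{proof}

\subsection{Stable Pairs}

In this subsection $\beta$ is irreducible. Fix $n$ and a class
$\gamma=\beta+v$ with $v\in\Lambda_\beta$. Let $M$ be the moduli space of
pure one-dimensional sheaves $\FF$ on $\Sorb$ of weight $v$ such that
$p_*\FF$ has class $\beta$ and $\chi(\FF)=n$.

Each such sheaf has irreducible support and has length one at the generic
point of its support. Consequently it is stable, and $M$ is projective
\cite{Nironi}. Moreover $\Hom(\FF,\FF')=0$ for distinct points $\FF,\FF'$ of
$M$. The functor $\FM^{-1}$ identifies $M$ with an open subset of the moduli
space of simple sheaves on $\Sres$ with Mukai vector $(0,\gamma,n)$. That
space is smooth \cite{Mukai}.

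Let $P_n(\Sorb,\gamma)$ be the space of pairs $(\FF,s)$ with $\FF\in M$ and
$s\in\PP H^0(\FF)$. Locally on $M$, represent $R\Gamma$ of the universal
sheaf by a map of vector bundles $A\to B$. Then $P_n(\Sorb,\gamma)$ is the
zero locus in $\PP(A)$ of the induced section of $B(1)$.

\begin{lemma}\label{lem:transverse}
This section vanishes transversally.
\end{lemma}

\begin{proof}
We must show that composition with $s$ maps $\Ext^1(\FF,\FF)$ onto
$H^1(\FF)$. By Serre duality, this is the injectivity of
$s_*:\Ext^1(\FF,\OO_{\Sorb})\to\Ext^1(\FF,\FF)$. Let
\[
0\to\OO_{\Sorb}\to\mathcal E\to\FF\to0
\]
be a non-split extension in the kernel of $s_*$. Then $s$ extends to a map
$\mathcal E\to\FF$.

The sheaf $\mathcal E$ is torsion-free. Otherwise its torsion subsheaf would
embed in $\FF$ with zero-dimensional quotient $Q$, and the extension would
come from $\Ext^1(Q,\OO_{\Sorb})=0$.

Localize at the generic point of the support of $\FF$, where the local ring
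is a discrete valuation ring with maximal ideal $\mathfrak p$. There
$\mathcal E$ is free of rank one, $\FF$ is the residue field, and
$\OO_{\Sorb}=\mathfrak p\mathcal E$. Every map $\mathcal E\to\FF$ kills
$\mathfrak p\mathcal E$. So $s$ vanishes generically, which contradicts the
purity of $\FF$.
\end{proof}

\begin{proposition}\label{prop:orbKY}
We have
$\sum_ne(P_n(\Sorb,\gamma))\,y^n=\Coef_{q^{\gamma^2/2}}\phi_{10,1}(q,y)^{-1}$.
\end{proposition}

\begin{proof}
Modifying a sheaf at a general point of its support changes $n$ by one and
leaves $\gamma$ unchanged. By Lemma~\ref{lem:katz} and
Theorem~\ref{thm:yosh}, the space $M$ is therefore non-empty exactly when
$\gamma^2\geq-2$. We may assume this inequality, since otherwise both sides
vanish.

The class $\gamma$ is primitive. Indeed, if $\gamma=k\gamma'$ with $k\geq2$,
then $\gamma'^2\geq0$. So $\gamma'$ is effective, contrary to the
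irreducibility of $\beta$.

Let $\{Y_t\}_{t\in T}$ be the Kuranishi family of the pair $(\Sres,\gamma)$.
The simple sheaves on its fibres with Mukai vector $(0,\gamma,n)$ form a
complex space, possibly non-Hausdorff \cite{KO}. This space is smooth over
$T$. The reason is that the trace is an isomorphism on $\Ext^2$ of a simple
sheaf, and it carries the obstruction to deforming the sheaf to the
obstruction to deforming its determinant \cite{Mukai,BF}.

By semicontinuity of $\Hom$, any two distinct points of $M$ have disjoint
neighbourhoods in this space. Since $M$ is compact, it has a Hausdorff
neighbourhood. After shrinking $T$, it therefore extends to a smooth proper
family $\{M_t\}$, where $M_t$ is an open set of pure simple sheaves on
$Y_t$.

We have $R\Gamma\circ\FM=R\Gamma$, and transversality is an open condition.
So by Lemma~\ref{lem:transverse} the spaces
\[
P_t=\{(G,s):G\in M_t,\ s\in\PP H^0(G)\}
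\]
form a smooth proper family near $t=0$, with $P_0=P_n(\Sorb,\gamma)$.

For very general $t$ we have $\Pic(Y_t)=\ZZ\gamma$, so $\gamma$ is
irreducible on $Y_t$. Irreducibility is an open condition on $t$, by the
compactness of the space of curves of bounded volume. Projective surfaces
are dense in $T$. We may thus choose $t$ such that $Y_t$ is projective and
$\gamma$ is irreducible on it.

For this $t$, every pure sheaf with Mukai vector $(0,\gamma,n)$ is stable.
Their moduli space is connected, since it fibres over $|\gamma|$ in
compactified Jacobians of integral curves. It contains $M_t$ as a non-empty
compact open subset, and so it equals $M_t$. Hence $P_t=P_n(Y_t,\gamma)$, and
Theorem~\ref{thm:KY} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}(iii)]
Since $H^0(\FF)=H^0(p_*\FF)$, the fibre of
$P_n(\Sorb,\beta+v)\to P_n(S,\beta)$ over $(F,s)$ parametrizes the lifts of
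$F$ of weight $v$. Corollary~\ref{cor:strata} and
Proposition~\ref{prop:orbKY} give
\[
\sum_{n,\bm}e(P_n(S,\beta)^{\bm})\,y^n\,\Phi^{\bm}
=\Coef_{q^{\beta^2/2}}\frac{\Theta_\beta(q,\bw)}{\phi_{10,1}(q,y)} .
\]
Replace $y$ by $-y$ and compare with \eqref{eq:GV}.
\end{proof}

\subsection{A Direct Proof of the Yau-Zaslow Formula}

The next argument uses neither the orbifold nor the resolution. The
incidence variety in it is the one used for smooth surfaces in
\cite{Beauville,KY}; compare also Markman's Brill-Noether duality
\cite{Markman}.

\begin{proposition}\label{prop:direct}
Let $\beta$ be an effective irreducible Cartier class of square $2h-2$. Then
$M_\beta(S)$ and $\Hilb^h(S)$ have the same Hodge-Deligne polynomial, and in
particular the same Euler characteristic.
\end{proposition}

\begin{proof}
Let $L=\OO_S(\beta)$. Every $C\in|L|$ is an integral Gorenstein curve of
arithmetic genus $h$ with $\omega_C=L|_C$. Consider the variety $V$ of pairs
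$(C,Z)$ with $C\in|L|$ and $Z\subset C$ of length $h$, and the morphisms
\[
\Hilb^h(S)\xleftarrow{\ a\ }V\xrightarrow{\ b\ }M_\beta(S),\qquad
a(C,Z)=Z,\quad b(C,Z)=\mathcal Hom(\mathcal I_{Z/C},\OO_C).
\]

The fibre of $a$ over $Z$ is $\PP H^0(\mathcal I_Z\otimes L)$. It is
non-empty because $\chi(\mathcal I_Z\otimes L)=1$ and
$H^2(\mathcal I_Z\otimes L)=0$.

A point $F\in M_\beta(S)$ is a rank one torsion-free sheaf on a curve
$C\in|L|$. Such sheaves are reflexive because $C$ is Gorenstein. So the
fibre of $b$ over $F$ is $\PP H^0(F)$, which is non-empty because
$\chi(F)=1$.

The two fibres through a point $(C,Z)$ have the same dimension. To see this,
put $F=b(C,Z)$ and use the sequence
\[
0\to\OO_S\to\mathcal I_Z\otimes L\to\mathcal I_{Z/C}\otimes\omega_C\to0 .
\]
Since $H^1(\OO_S)=0$, Serre duality on $C$ gives
\[
h^0(\mathcal I_Z\otimes L)=1+h^1(F)=h^0(F).
\]

The locus in $V$ where the fibres have dimension $k$ is thus a
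$\PP^k$-bundle over a stratum of $\Hilb^h(S)$, and also a $\PP^k$-bundle
over a stratum of $M_\beta(S)$. These two strata have the same Hodge-Deligne
polynomial. Now sum over $k$.
\end{proof}

\section{Gopakumar-Vafa Invariants Through Rational Curves}

Throughout this section the singularities of $S$ are of type $A$. If $Z$ is
the exceptional chain over a singular point $s$, then
$\mathfrak m_s\OO_{\Sres}=\OO_{\Sres}(-Z)$ \cite{Artin}. The multiplicity of
a branch through $s$ is therefore the intersection number of its strict
transform with $Z$.

\subsection{The Contribution of a Curve}

We begin by adapting Beauville's argument \cite{Beauville} to the strata of
$M_\beta(S)$. The curves involved need not be planar, or even Gorenstein.

\begin{lemma}\label{lem:contribution}
Suppose that $\beta$ is irreducible and that every rational curve in
$|\beta|$ has smooth branches. Then $e(M_\beta(S)^{\bm})$ is the number of
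rational curves of type $\bm$ in $|\beta|$.
\end{lemma}

\begin{proof}
The fibre of the support map $M_\beta(S)\to|\beta|$ over $C$ is the space
$\overline JC$ of rank one torsion-free sheaves on $C$ with $\chi=1$. The
group $\Pic^0(C)$ acts on it by tensor product. This action does not change
the stalks, so it preserves $\overline JC^{\bm}$. There are finitely many
rational curves in $|\beta|$, because $\Sres$ is not uniruled. So it
suffices to compute $e(\overline JC^{\bm})$ for each $C$. Let
$\nu:C^\nu\to C$ be the normalization.

Suppose that $C^\nu$ has positive genus. The map
$\Pic^0(C)\to\Pic^0(C^\nu)$ is surjective with divisible kernel. For every
prime $\ell$ there is thus a subgroup of $\Pic^0(C)$ of order $\ell$ which
injects into $\Pic^0(C^\nu)$. It acts freely on $\overline JC$, as one sees
by passing from $F$ to the line bundle $\nu^*F/\text{torsion}$. Hence
$e(\overline JC^{\bm})$ is divisible by every prime, and so it is zero.

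Suppose that $C^\nu=\PP^1$. We count the fixed points of the maximal torus
$\mathbb T\subset\Pic^0(C)$. The sheaf $\nu_*\OO_{\PP^1}$ is fixed.
Conversely, let $F$ be fixed, and let $C'=\Spec\mathcal End(F)$, a partial
normalization of $C$. An isomorphism $F\cong F\otimes L$ trivializes the
pullback of $L$ to $C'$. So $\mathbb T$ lies in the kernel of the surjection
$\Pic^0(C)\to\Pic^0(C')$.

It follows that $\Pic^0(C')$ is unipotent, which means that $\PP^1\to C'$ is
bijective. This map is also unramified, because $C$ has smooth branches.
Therefore $C'=\PP^1$ and $F=\nu_*\OO_{\PP^1}$.

It remains to find the type of $\nu_*\OO_{\PP^1}$. At an $A_N$ point its
completed stalk is $\bigoplus_B\OO_B$, where $B$ runs over the branches of
$C$. The syzygy of $\OO_B$ is its ideal $\OO(-B)$. The local class group is
$\ZZ/(N+1)$. In it, both $E_i$ and a branch meeting the $i$-th curve of the
chain have class $i$. Hence $\OO(-B)\cong E_i$ exactly when $B$ meets
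$C_{i^*}$. So $\nu_*\OO_{\PP^1}$ has the same type as $C$, and
$e(\overline JC^{\bm})$ is $1$ for this type and $0$ for the others.
\end{proof}

\subsection{The Universal Cover}\label{sec:cover}

Let $Y_0\to\PP^1$ be a smooth elliptic $K3$ surface with fibre class $\ff$
and a unique section $\sigma$. Assume that all its singular fibres are of
type $I_n$.

Let $D$ be the union of $\sigma$ and the singular fibres. Choose an open
neighbourhood $U$ of $D$ which deformation retracts onto $D$. Choose also an
open neighbourhood $U'\subset U$ of the union of the singular fibres which
deformation retracts onto that union. Let $\wt U\to U$ be the universal
cover.

The preimage of $D$ in $\wt U$ is an infinite tree of smooth rational
curves. They form a basis of $H_2(\wt U,\ZZ)$, and each has
self-intersection $-2$ by adjunction. The preimage of the singular fibres is
a disjoint union of infinite chains. A class is \emph{vertical} if it is a
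combination of components of these chains.

Fix a lift $\wt\sigma$ of $\sigma$. It meets exactly one chain above each
singular fibre, transversally and at one point. We number the components
$D_a$, $a\in\ZZ$, of each chain consecutively. If the chain meets
$\wt\sigma$, we arrange that it does so in $D_0$.

We regard a Young diagram as a finite set of boxes
$(b,c)\in\ZZ_{\geq0}^2$. The \emph{content} of the box $(b,c)$ is $b-c$.

\begin{lemma}\label{lem:lattice}
Every vertical class $u$ satisfies $(\wt\sigma+u)^2\leq-2$. If equality
holds, then $u$ is supported on the chains which meet $\wt\sigma$. On each
of them it equals $\sum_ad_aD_a$, where $d_a$ is the number of boxes of
content $a$ in a unique Young diagram.
\end{lemma}

\begin{proof}
Different chains are orthogonal, so we may treat them separately. Let
$\sum d_aD_a$ be the part of $u$ on one chain. Its square is
$-\sum_a(d_a-d_{a+1})^2$.

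If the chain misses $\wt\sigma$, this is its whole contribution to
$(\wt\sigma+u)^2+2$. It is negative unless all the $d_a$ vanish.

If the chain meets $\wt\sigma$, its contribution is
\[
2d_0-\sum_a(d_a-d_{a+1})^2\leq2d_0-\sum_a|d_a-d_{a+1}|\leq2d_0-2|d_0|\leq0 .
\]
Equality holds exactly when $d_0\geq0$ and the sequence falls from $d_0$ to
zero on both sides in steps of $0$ or $1$. These are precisely the sequences
of diagonal lengths of Young diagrams.
\end{proof}

Let $\{Y_t\}$ be the Kuranishi family of $Y_0$. We trivialize it
differentiably and view it as a family of complex structures on one
manifold, with a continuous family of K\"ahler forms. The open sets $U$ and
$U'$ and the cover $\wt U$ then do not depend on $t$. Let $\wt U_t$ denote
$\wt U$ with the complex structure pulled back from $Y_t$. Its canonical
bundle is trivial.

\begin{proposition}\label{prop:unwind}
Fix a class $\gamma\in H^2(Y_0,\ZZ)$ with $\gamma\cdot\ff=1$, and a finite
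set $\Sigma$ of classes orthogonal to $\ff$. For all $t$ sufficiently close
to $0$, every holomorphic map $\nu:\PP^1\to Y_t$ which is birational onto a
curve of class $\gamma$ has the following properties.
\begin{enumerate}
\item[(a)] The image of $\nu$ lies in $U$, and $\nu$ has a unique lift
$\wt\nu:\PP^1\to\wt U_t$ of class $\wt\sigma+u$ with $u$ vertical.
\item[(b)] The lift $\wt\nu$ is an embedding, and its image has
self-intersection $-2$. In particular, $\nu$ is an immersion.
\item[(c)] If $Z\subset Y_t$ is an $A_N$-chain of $(-2)$-curves whose
classes lie in $\Sigma$, then the divisor $\nu^*Z$ is reduced.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Uniqueness is clear, because the deck group permutes the lifts of
$\sigma$ freely. Suppose that the rest of (a) fails for maps
$\nu_k:\PP^1\to Y_{t_k}$ with $t_k\to0$.

These maps have bounded area. By Gromov compactness \cite[Chapter 5]{MS}, a
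subsequence converges to a genus zero stable map $\nu_\infty:Q\to Y_0$ of
class $\gamma$. Since $\gamma\cdot\ff=1$, one component of $Q$ maps
isomorphically onto a section, which must be $\sigma$. The other
non-contracted components map into fibres. These fibres are singular, since
smooth fibres contain no rational curves. So $\nu_\infty(Q)\subset D$.

As $Q$ is simply connected, $\nu_\infty$ has a lift to $\wt U$ of class
$\wt\sigma+u$ with $u$ vertical. For large $k$, the map $\nu_k$ is uniformly
close to $\nu_\infty\circ c_k$, where $c_k:\PP^1\to Q$ is a continuous map
which collapses circles to the nodes and has degree one on each component.
Thus $\nu_k$ has image in $U$ and is homotopic in $U$ to
$\nu_\infty\circ c_k$. It therefore has a lift of class $\wt\sigma+u$, which
is a contradiction.

(b) The image $\wt C$ of $\wt\nu$ is a compact irreducible curve in
$\wt U_t$, and $\wt\nu$ is birational onto it. Adjunction and
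Lemma~\ref{lem:lattice} give
\[
2p_a(\wt C)-2=\wt C^2\leq-2 .
\]
So $\wt C$ is a smooth rational curve of square $-2$, and $\wt\nu$ is an
isomorphism onto it.

(c) A genus zero stable map to $Y_0$ whose class is non-zero and orthogonal
to $\ff$ lands in a singular fibre. By Gromov compactness again, for small
$t$ all the $(-2)$-curves with classes in $\Sigma$ lie in $U'$. The chain
$Z$ is simply connected, so its preimage in $\wt U_t$ is a disjoint union of
copies $\wt Z$ of $Z$. Each copy has a vertical class of square $-2$.

Apply Lemma~\ref{lem:lattice} to the class $\wt C+\wt Z$. We obtain
\[
-4+2\,\wt C\cdot\wt Z=(\wt C+\wt Z)^2\leq-2,
\]
so $\wt C\cdot\wt Z\leq1$. The curve $\wt C$ is not a component of $\wt Z$,
because $\gamma\cdot\ff\neq0$. Every point of $\nu^{-1}(Z)$ lifts to some
$\wt Z$, and so it has multiplicity one in $\nu^*Z$.
\end{proof}

\subsection{General $K3$ Surfaces with Singularities of Type $A$}

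To apply Proposition~\ref{prop:unwind} we need an elliptic surface in the
closure of each family. A single surface serves for all of them. We use the
following lattice-theoretic result, in which $\ell(L)$ is the minimal number
of generators of $L^\vee/L$.

\begin{theorem}[{Nikulin \cite[Theorem 1.14.4]{Nikulin}}]\label{thm:nikulin}
Let $L$ be an even lattice of signature $(1,r)$ with $r\leq18$ and
$\ell(L)\leq19-r$. Then any two primitive embeddings of $L$ in the $K3$
lattice differ by an isometry of the $K3$ lattice.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\beta$ generates $\Cl(S)$, it is irreducible. By
Lemma~\ref{lem:contribution} and Theorem~\ref{thm:sheaves}, it is enough to
prove that the rational curves in $|\beta|$ have smooth branches. The
argument has three steps:
\begin{itemize}
\item[(A)] the period domain of $L=\Pic(\Sres)$ contains a surface $Y_0$ as
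in \S\ref{sec:cover};
\item[(B)] the assertion holds near $Y_0$;
\item[(C)] the assertion holds in general.
\end{itemize}

\smallskip
\textbf{(A)} Let $Y_0$ be the elliptic $K3$ surface with singular fibres
$I_{19}+5I_1$ \cite{Shioda}. It has a unique section $\sigma$, and
\[
\Pic(Y_0)=\langle\sigma,\ff\rangle\oplus A_{18}(-1).
\]
Because $\sum(N_j+1)\leq19$, the Dynkin diagram of $\Lambda$ is a full
subdiagram of $A_{18}$. This gives a primitive embedding
$\iota:\Lambda\to A_{18}$.

Choose $\gamma_0\in L$ above $\beta$. Then $L=\ZZ\gamma_0\oplus\Lambda$ as a
group. Define $L\to\Pic(Y_0)$ by
\[
\gamma_0\mapsto\sigma+\big(\tfrac12\gamma_0^2+1\big)\ff,\qquad
\alpha\mapsto\iota(\alpha)+(\alpha\cdot\gamma_0)\,\ff
\quad(\alpha\in\Lambda).
\]
This map preserves the intersection form. It is a primitive embedding,
because it is already a split injection modulo $\ZZ\ff$. Under it,
$\Lambda$ is orthogonal to $\ff$, and $(\beta+v)\cdot\ff=1$ for all
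$v\in\Lambda_\beta$.

Modulo any prime, the Cartan matrix of $A_N$ has corank at most one. So the
Gram matrix of $L$, which has size $r+1$, has rank at least $r-k$ modulo any
prime. Since $r+k=\sum(N_j+1)\leq18$, we get
\[
\ell(L)\leq k+1\leq19-r .
\]
By Theorem~\ref{thm:nikulin}, our embedding extends to an isometry
$H^2(\Sres,\ZZ)\cong H^2(Y_0,\ZZ)$. The periods of $\Sres$ and $Y_0$ then
both lie in
\[
\Omega=\{[\omega]\in\PP(L^\perp\otimes\CC):\omega^2=0,\ \omega\cdot\overline\omega>0\}.
\]

\smallskip
\textbf{(B)} By the local Torelli theorem, the small deformations $Y_t$ of
$Y_0$ on which $L$ stays algebraic fill an open subset of $\Omega$. Suppose
that $t$ is small and that $\Pic(Y_t)=L$.

We claim that $\beta$ is nef on $Y_t$. Let $\kappa_t\in L\otimes\RR$ be the
orthogonal projection of the K\"ahler class of $Y_t$. It has positive
square. Since $\beta^2>0$ and $\beta\cdot\ff=1$, the class $\beta$ lies in
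the positive cone of $Y_0$, and hence in that of $Y_t$.

If $\delta\in L$ has square $-2$, then $\delta$ or $-\delta$ is effective on
$Y_0$, so $\delta\cdot\kappa_0\neq0$. The walls $\delta^\perp$ are locally
finite in the positive cone. Thus $\kappa_t$ and $\kappa_0$ lie in the same
chamber when $t$ is small. It follows that the class $\delta$ of any
$(-2)$-curve on $Y_t$ is effective on $Y_0$, and so $\delta\cdot\ff\geq0$.

Write $\delta=a\gamma_0+\alpha$ with $\alpha\in\Lambda$. Then
$a=\delta\cdot\ff\geq0$, and $\delta\cdot\beta=a\beta^2\geq0$. This proves
the claim.

The orthogonal complement of $\beta$ in $L$ is $\Lambda$. So a multiple of
$\beta$ contracts $Y_t$ to a surface $S_t$ with the same singularities as
$S$ and with $\Cl(S_t)=\ZZ\beta$. The strict transform of a rational curve
in $|\beta|$ has class $\beta+v$ with $(\beta+v)^2\geq-2$, and there are
finitely many such $v$.

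Apply Proposition~\ref{prop:unwind} to each of these classes, taking for
$\Sigma$ the set of roots of $\Lambda$. For small $t$, part (b) shows that
the branches at smooth points of $S_t$ are smooth. Part (c) shows that the
branches at singular points have multiplicity one.

\smallskip
\textbf{(C)} Let $H$ be the smallest positive multiple of $\beta$ which lies
in $L$. Let $\mathcal K$ be the moduli space of primitively polarized $K3$
surfaces of degree $H^2$ with $ADE$ singularities. The global Torelli
theorem gives a holomorphic map $\Omega\to\mathcal K$. It sends the periods
of $\Sres$ and $Y_t$ to $(S,H)$ and $(S_t,H)$.

Let $\mathcal B\subset\mathcal K$ consist of the surfaces which receive a
morphism from $\PP^1$, of degree $H\cdot\beta$, whose differential vanishes
at some point. Morphisms of fixed degree form a family of finite type, so
$\mathcal B$ is constructible. On a surface with class group $\ZZ\beta$, a
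morphism of this degree is birational onto a member of $|\beta|$. Such a
surface therefore lies in $\mathcal B$ exactly when some rational curve in
$|\beta|$ has a singular branch.

Let $\Omega^+$ be the connected component of $\Omega$ containing the period
of $Y_0$. The preimage of $\mathcal B$ in $\Omega^+$ is either contained in
a proper closed analytic subset or contains the complement of one. The
second case is excluded by (B), since $\Pic(Y_t)=L$ for very general $t$.

The other component of $\Omega$ is the complex conjugate of $\Omega^+$, and
$\mathcal B$ is invariant under complex conjugation of surfaces. So the same
conclusion holds there, and a general $S$ does not lie in $\mathcal B$.
\end{proof}

\subsection{Monomial Ideals}\label{sec:monomial}

Let $S_0$ and $\beta$ be as in Theorem~\ref{thm:monomial}. The resolution
$Y_0$ of $S_0$ satisfies the assumptions of \S\ref{sec:cover}. Its $j$-th
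singular fibre has type $I_{n_j}$, where $\mu_{n_j}$ is the local group at
the $j$-th node. In the chain above this fibre which meets $\wt\sigma$, the
curve $D_a$ covers an exceptional curve exactly when $n_j\nmid a$.

The resolution of $S$ is a small deformation $Y_t$ of $Y_0$. Let $C$ be a
rational curve in $|\beta|$. By Proposition~\ref{prop:unwind}, its strict
transform lifts to a unique $(-2)$-curve $\wt C\subset\wt U_t$ whose class
has the form $\wt\sigma+u$. By Lemma~\ref{lem:lattice}, this class is
described by one Young diagram $\lambda_j$ for each singular fibre.

We attach to $C$ a monomial subscheme $Z(C)\subset S_0$. At the $j$-th node,
its structure sheaf has as a basis the $\mu_{n_j}$-invariant monomials
$x^by^c$ with $(b,c)\in\lambda_j$. These correspond to the boxes whose
content is divisible by $n_j$.

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
Modulo $\Lambda$, the image of $D_a$ in $Y_0$ has class $\ff$ if $n_j\mid a$
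and class zero otherwise. Since $C$ has class $\sigma+h\ff$, the subscheme
$Z(C)$ has length $h$.

We show next that $Z(C)$ determines $C$. In the $j$-th chain we have
\[
\wt C\cdot D_a=\delta_{a0}+d_{a-1}-2d_a+d_{a+1}.
\]
This number is $1$ if $\lambda_j$ has an addable box of content $a$. It is
$-1$ if $\lambda_j$ has a removable box of content $a$, and it is $0$
otherwise.

If $n_j\nmid a$, then $D_a$ deforms to a curve in $\wt U_t$, because the
singularities are preserved. This curve differs from $\wt C$, so
$\wt C\cdot D_a\geq0$. Every removable box of $\lambda_j$ therefore has
content divisible by $n_j$. In other words, $\lambda_j$ is the smallest
Young diagram containing its invariant boxes.

Thus $Z(C)$ determines the class of $\wt C$. Two distinct irreducible curves
cannot share a class of square $-2$, so $Z(C)$ determines $C$.

Finally, the two sets have the same size. By Proposition~\ref{prop:unwind},
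the rational curves in $|\beta|$ have smooth branches. By
Lemma~\ref{lem:contribution} and Proposition~\ref{prop:direct}, there are
$e(\Hilb^h(S))$ of them.

The series $\sum_de(\Hilb^d(S))q^d$ is the product of
$\prod_k(1-q^k)^{-e(S^\circ)}$ and one punctual factor for each singular
point. By torus localization, each punctual factor counts monomial ideals.
Moreover
\[
e(S^\circ)=24-\sum_{n_j>1}n_j
\]
is the number of nodes with $n_j=1$, and $\prod_k(1-q^k)^{-1}$ counts the
monomial ideals at such a node. So $S_0$ has exactly $e(\Hilb^h(S))$
monomial subschemes of length $h$.
\end{proof}

\begin{example}
By the intersection formula in the proof, the branches of $C$ at the $j$-th
singular point correspond to the addable boxes of $\lambda_j$ whose content
is not divisible by $n_j$. So $C$ misses this point exactly when $\lambda_j$
is obtained from a Young diagram by replacing each box with an
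$n_j\times n_j$ square. Each such square contains $n_j$ invariant boxes. The
number of rational curves in $|\beta|$ which lie in the smooth locus of $S$
is therefore
\[
n_0(\beta;\mathbf 0)=\Coef_{q^h}\prod_j\prod_{k\geq1}\frac1{1-q^{n_jk}} .
\]
For one $A_1$ point the product is $\prod_k(1-q^k)^{-22}(1-q^{2k})^{-1}$. Its
$q^3$ coefficient is $2530+22=2552$, the number found for the nodal quartic
in the introduction.
\end{example}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, \emph{On isolated rational singularities of
surfaces}, Amer. J. Math. \textbf{88} (1966).

\bibitem{AV} M. Artin and J.-L. Verdier, \emph{Reflexive modules over
rational double points}, Math. Ann. \textbf{270} (1985).

\bibitem{Beauville} A. Beauville, \emph{Counting rational curves on $K3$
surfaces}, Duke Math. J. \textbf{97} (1999).

\bibitem{BL} J. Bryan and N. C. Leung, \emph{The enumerative geometry of
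$K3$ surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem{BP} J. Bryan and S. Pietromonaco, \emph{Gopakumar-Vafa invariants
for local Calabi-Yau orbifolds of $A_N$-type}, arXiv:2608.22134.

\bibitem{BF} R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for
modules and applications to deformations}, Compositio Math. \textbf{137}
(2003).

\bibitem{Chen} X. Chen, \emph{A simple proof that rational curves on $K3$
are nodal}, Math. Ann. \textbf{324} (2002).

\bibitem{CGL} X. Chen, F. Gounelas and C. Liedtke, \emph{Rational curves on
lattice-polarised $K3$ surfaces}, arXiv:1907.01208.

\bibitem{CBH} W. Crawley-Boevey and M. P. Holland, \emph{Noncommutative
deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998).

\bibitem{GNS} \'A. Gyenge, A. N\'emethi and B. Szendr\H oi, \emph{Euler
characteristics of Hilbert schemes of points on simple surface
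singularities}, Eur. J. Math. \textbf{4} (2018).

\bibitem{KV} M. Kapranov and E. Vasserot, \emph{Kleinian singularities,
derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000).

\bibitem{Katz} S. Katz, \emph{Genus zero Gopakumar-Vafa invariants of
contractible curves}, J. Differential Geom. \textbf{79} (2008).

\bibitem{KY} T. Kawai and K. Yoshioka, \emph{String partition functions and
infinite products}, Adv. Theor. Math. Phys. \textbf{4} (2000).

\bibitem{KO} S. Kosarew and C. Okonek, \emph{Global moduli spaces and simple
holomorphic bundles}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989).

\bibitem{Markman} E. Markman, \emph{Brill-Noether duality for moduli spaces
of sheaves on $K3$ surfaces}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{PSS} \emph{Moduli spaces of semistable sheaves on primitive
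symplectic surfaces}, preprint, arXiv:2612.33188.

\bibitem{Mukai} S. Mukai, \emph{Symplectic structure of the moduli space of
sheaves on an abelian or $K3$ surface}, Invent. Math. \textbf{77} (1984).

\bibitem{Nak01} H. Nakajima, \emph{Quiver varieties and finite dimensional
representations of quantum affine algebras}, J. Amer. Math. Soc.
\textbf{14} (2001).

\bibitem{Nak21} H. Nakajima, \emph{Euler numbers of Hilbert schemes of
points on simple surface singularities and quantum dimensions of standard
modules of quantum affine algebras}, Kyoto J. Math. \textbf{61} (2021).

\bibitem{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and
some of their applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem{Nironi} F. Nironi, \emph{Moduli spaces of semistable sheaves on
projective Deligne-Mumford stacks}, arXiv:0811.1949.

\bibitem{PT} R. Pandharipande and R. P. Thomas, \emph{Stable pairs and BPS
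invariants}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{ST} A. Savage and P. Tingley, \emph{Quiver Grassmannians, quiver
varieties and the preprojective algebra}, Pacific J. Math. \textbf{251}
(2011).

\bibitem{Shioda} T. Shioda, \emph{The elliptic $K3$ surfaces with a maximal
singular fibre}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003).

\bibitem{Toda} Y. Toda, \emph{S-duality for surfaces with $A_n$-type
singularities}, Math. Ann. \textbf{363} (2015).

\bibitem{VdB} M. Van den Bergh, \emph{Three-dimensional flops and
noncommutative rings}, Duke Math. J. \textbf{122} (2004).

\bibitem{YZ} S.-T. Yau and E. Zaslow, \emph{BPS states, string duality, and
nodal curves on $K3$}, Nuclear Phys. B \textbf{471} (1996).

\bibitem{Yosh01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on
abelian surfaces}, Math. Ann. \textbf{321} (2001).

\bibitem{Yosh09} K. Yoshioka, \emph{Stability and the Fourier-Mukai
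transform II}, Compos. Math. \textbf{145} (2009).

\bibitem{YoshLie} K. Yoshioka, \emph{An action of a Lie algebra on the
homology groups of moduli spaces of stable sheaves}, arXiv:math/0605163.

\end{thebibliography}

\end{document}
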